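# The McLean–Akbulut–Salur theorem by tilting and sliding a plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $G_2$-structure, the infinitesimal deformations of an associative submanifold form the kernel of a twisted Dirac operator. We give a short proof whose only algebraic input is the definition of a cross product. Tilting a plane at a fixed point produces Clifford multiplication. Sliding it by parallel transport produces a term of order zero, which never has to be computed. Two examples show that the statement cannot be strengthened to metric connections or to actual deformations.

## 1. Introduction

Let $(M^7,\varphi)$ be a manifold with a $G_2$-structure. It has a metric $\langle\ ,\ \rangle$, a Levi-Civita connection $\nabla$, and a cross product defined by $\langle x\times z,w\rangle=\varphi(x,z,w)$. The structure is *integrable* if $\nabla\varphi=0$. An oriented 3-plane is *associative* if $\varphi$ restricts to its volume form. An oriented submanifold $Y^3$ is associative if its tangent planes are.

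Let $\nu$ be the normal bundle of an associative $Y$, and let $A_0=\nabla^\perp$ be its induced connection. For $a\in\Omega^1(Y,\operatorname{End}\nu)$, the twisted Dirac operator on $\Omega^0(\nu)$ is
$$
D_{A_0+a}\,v=\sum_{j=1}^3 e_j\times\big(\nabla^\perp_{e_j}v+a(e_j)v\big),
$$
where $e_1,e_2,e_3$ is an orthonormal frame of $TY$.

**Theorem** (McLean [M]; Akbulut–Salur [AS2, Theorem 6]). *Let $Y$ be an associative submanifold of a manifold with an arbitrary $G_2$-structure. There is an $a\in\Omega^1(Y,\operatorname{End}\nu)$ such that the linearisation of the associative equation at $Y$ is $D_{A_0+a}$. In particular, the tangent space at $Y$ to the associative submanifolds is $\ker D_{A_0+a}$. If $\varphi$ is integrable, then $a=0$.*

We do not assume that $Y$ is compact or that $\varphi$ is closed. As in [AS2] and [G], "tangent space" means the Zariski tangent space: the normal fields along which $Y$ stays associative to first order. As in [AS2], $a$ is an endomorphism-valued 1-form; the bundle $\operatorname{End}\nu$ is written $ad\,\nu$ there.

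### Earlier proofs

McLean [M, §5] treated the integrable case by differentiating the Harvey–Lawson associator form $\chi\in\Omega^3(M,TM)$ of [HL]. Lê and Vanžura [LV] discuss a gap in that computation and its repair. Gutowski, Ivanov and Papadopoulos [GIP, §10] treated a class of structures with torsion. The general theorem is due to Akbulut and Salur [AS1, AS2]; see also Gayet and Witt [GW, §3.1].

The simplest complete proofs I know are those of [AS2] and of Gayet [G, Theorem 2.1]. Other short computations with the associator appear in [DW, §2.4] and [DPW, Proposition 3.9]. Kawai [Ka] expresses the term of order zero through the torsion tensor.

### What is new

The contribution is the proof in Sections 2 and 3, together with Example 1 in Section 4.

The earlier proofs expand the linearised equation and then use $G_2$ identities to recognise the Dirac operator. This is more than the theorem needs, because any term of order zero can be absorbed into $a$. It suffices to tilt one basis vector of one plane, inside a single tangent space. The calculation there is
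$$
e\times(e+tw)=t\,e\times w .
$$
The integrable case then follows because parallel transport preserves associative planes.

| | Akbulut–Salur [AS2] | Gayet [G] | This paper |
|---|---|---|---|
| Imported algebra | Formula for $*\varphi$ as a double cross product | The same formula, and the criterion $\chi\vert_Y=0$ | The definition of a cross product |
| First-order part | Tangent space of the associative Grassmannian, then Lie derivatives of a frame | Expansion of $\chi$ in a frame, then of the Lie derivative of $*\varphi$ | One tilt |
| Part of order zero | A frame expression whose invariance must be checked | Extracted from that expansion | Not computed |

The proof below uses no Hodge star, Lie derivative, associator equality or representation theory, and it quotes no result of $G_2$ geometry.

Several ingredients are classical. The vector $F$ below is the value of $\chi$ on an orthonormal basis, although we prove the little we need about it directly. Absorbing a term of order zero into a connection is a standard device. That torsion does not affect the symbol is also well known as a consequence of the full formula [Ko, §4]. Here we see this directly and deduce the theorem from it.

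## 2. The associative equation

A cross product is a bilinear product such that $\langle x\times z,w\rangle$ is alternating and
$$
|x\times z|^2=|x|^2|z|^2-\langle x,z\rangle^2. \tag{1}
$$
For imaginary octonions, $xz=-\langle x,z\rangle+x\times z$, so (1) just says $|xz|=|x||z|$.

If $|x|=1$, then $z\mapsto x\times z$ is a skew-symmetric isometry of $x^\perp$, so its square is $-1$. Thus, for every $x$,
$$
x\times(x\times z)=-|x|^2z\qquad\text{if } z\perp x. \tag{2}
$$

Let $P$ be an oriented 3-plane with oriented orthonormal basis $e_1,e_2,e_3$. Since $e_2\times e_3$ is a unit vector, $P$ is associative exactly when $e_2\times e_3=e_1$. The cyclic permutations of this equation then hold too. So an associative $P$ satisfies $P\times P\subset P$, and hence $P\times P^\perp\subset P^\perp$ because $\varphi$ is alternating.

For any oriented 3-plane $P$, put
$$
F(P)=(e_2\times e_3)\times e_1 .
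$$

**Lemma.** *The vector $F(P)$ is independent of the oriented orthonormal basis and is orthogonal to $P$. It vanishes exactly when $P$, with one of its two orientations, is associative.*

*Proof.* In (2) take $z=e_3$ and $x=e_1+e_2$, and subtract the cases $x=e_1$ and $x=e_2$. This gives
$$
(e_2\times e_3)\times e_1=(e_3\times e_1)\times e_2 .
$$
The left side is unchanged by rotating the basis about $e_1$, and the right side by rotating it about $e_2$. These rotations generate $SO(3)$, so $F(P)$ is well defined. It is orthogonal to $e_1$, which can be any unit vector of $P$. By (1), it vanishes exactly when $e_2\times e_3=\pm e_1$. ∎

So near an associative $Y$, the associative equation is $F=0$ on tangent planes. Let $v$ be a normal field, and let $f_t$ be a variation of the inclusion with initial velocity $v$, for example $f_t=\exp(tv)$. The linearisation of the equation is
$$
(Lv)(y)=\frac{d}{dt}\Big|_{t=0}F\big(df_t(T_yY)\big)\in T_yM .
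$$
Since $F(T_yY)=0$, this derivative is the same in every local trivialisation of $TM$. Formula (3) below shows that it depends only on $v$. The Zariski tangent space is $\ker L$.

## 3. Proof of the theorem

Fix $y\in Y$ and an oriented orthonormal basis $e=(e_1,e_2,e_3)$ of $T_yY$. For $p$ near $y$, identify $T_pM$ with $T_yM$ by parallel transport along the geodesic from $y$. Let
$$
\Phi(p,u_1,u_2,u_3)\in T_yM
$$
be the value of $F$ on the plane at $p$ with oriented basis $u_1,u_2,u_3$. By Gram–Schmidt, $\Phi$ is smooth near $(y,e)$. We have $\langle\Phi,u_j\rangle\equiv0$ and $\Phi(y,e)=0$, so the derivative of $\Phi$ at $(y,e)$ takes values in $\nu_y$.

**Tilt.** Keep $p=y$ and replace $e_1$ by $e_1+tw$, where $w\in T_yM$ has normal part $w^\perp$. The new plane has an oriented orthonormal basis $e_1+tw^\perp+O(t^2),\ e_2,\ e_3$. Since $e_2\times e_3=e_1$,
$$
\Phi(y,e_1+tw,e_2,e_3)=e_1\times\big(e_1+tw^\perp+O(t^2)\big)=t\,e_1\times w^\perp+O(t^2).
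$$
By cyclic relabelling, the partial derivative of $\Phi$ in $u_j$ is $w\mapsto e_j\times w^\perp$ for each $j$.

**Slide.** Let $B_y\colon\nu_y\to\nu_y$ be the partial derivative of $\Phi$ in $p$, restricted to normal directions. It does not depend on the basis $e$, because $\Phi(p,e)$ is the value of $F$ on the parallel translate of $T_yY$. If $\nabla\varphi=0$, that translate is associative, so $\Phi(p,e)\equiv0$ and $B_y=0$.

**Chain rule.** At $t=0$, the point $p=f_t(y)$ has velocity $v(y)$. The vector $u_j=df_t(e_j)$ has velocity $\nabla_{e_j}v$, because $\nabla$ is torsion-free and our trivialisation is parallel at $y$. Hence
$$
Lv=\sum_{j=1}^3e_j\times\nabla^\perp_{e_j}v+Bv. \tag{3}
$$
The endomorphism $B=L-D_{A_0}$ is smooth, since both operators send smooth fields to smooth fields. Define $a\in\Omega^1(Y,\operatorname{End}\nu)$ by
$$
a(X)v=-\tfrac13\,X\times Bv .
$$
By (2), $\sum_j e_j\times a(e_j)v=Bv$. Therefore $L=D_{A_0+a}$, and $a=0$ when $\varphi$ is integrable. ∎

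**Remark (agreement with the other definitions).** McLean and Gayet linearise $\chi|_Y=0$. This is our equation, since $F(P)=\chi(e_1,e_2,e_3)$ in the convention of [AS2, (6)].

Akbulut and Salur instead require each curve of planes $df_t(T_yY)$ to be tangent to the bundle of associative planes. This condition is also $Lv=0$. Indeed, $F$ is a section of the bundle with fibre $P^\perp$ over the space of oriented 3-planes in $TM$. By the tilt calculation and (2), its derivative at an associative plane is onto. So the associative planes form a submanifold whose tangent space is the kernel of that derivative.

## 4. Two stronger readings are false

This section is not needed for the proof. It shows that the two conventions stated after the theorem are forced.

Any coframe $\theta^1,\dots,\theta^7$ defines a $G_2$-structure
$$
\varphi=\theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}. \tag{4}
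$$
The dual frame $e_1,\dots,e_7$ is orthonormal, and the cross product has constant coefficients in it.

**Example 1.** *The form $a$ cannot always be taken in $\Omega^1(Y,\mathfrak{so}(\nu))$, even when $M$ is compact and $d\varphi=0$.*

On $T^7=(\mathbb R/2\pi\mathbb Z)^7$, put
$$
\lambda=2+\sin x_1,\qquad \theta^k=\lambda^{\varepsilon_k}dx_k,\qquad(\varepsilon_1,\dots,\varepsilon_7)=(0,0,0,1,1,-1,-1).
$$
The only terms of (4) with non-constant coefficients are $\lambda^2dx_{145}$ and $\lambda^{-2}dx_{167}$, so $d\varphi=0$. Every torus $T^3\times\{\mathrm{pt}\}$ is associative. Hence $\partial_4,\dots,\partial_7$ lie in the tangent space at $Y=T^3\times\{0\}$.

On $\nu$, define $J_jw=e_j\times w$ for $j\le3$, and $Qe_k=\varepsilon_ke_k$ for $k\geq4$. The $J_j$ are skew and square to $-1$, and they anticommute by polarising (2). By (4), $J_1$ preserves the two eigenspaces of $Q$, while $J_2$ and $J_3$ exchange them. Therefore $R=J_1Q$ is skew, squares to $-1$, and commutes with every $J_j$. In particular, each $RJ_j$ is symmetric.

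The metric is diagonal and depends only on $x_1$. So for $k\ge4$,
$$
\nabla_{\partial_1}\partial_k=\varepsilon_k\frac{\lambda'}{\lambda}\partial_k,\qquad \nabla_{\partial_2}\partial_k=\nabla_{\partial_3}\partial_k=0,\qquad D_{A_0}\partial_k=\frac{\lambda'}{\lambda}R\,\partial_k .
$$
If $\ker D_{A_0+a}$ contains $\partial_4,\dots,\partial_7$, it follows that $\sum_jJ_j\,a(e_j)=-(\lambda'/\lambda)R$. Multiplying by $R$ and taking traces gives
$$
\sum_j\operatorname{tr}\big(RJ_j\,a(e_j)\big)=4\lambda'/\lambda\not\equiv0 .
$$
If every $a(e_j)$ were skew, the left side would vanish. So this tangent space is not the kernel of $D_A$ for any metric connection $A$ on $\nu$.

**Example 2.** *An element of the kernel need not be the velocity of a family of associative submanifolds.* The possibility of obstructions is well known [Ko, §4]; the tilt calculation gives a quick instance.

On $T^3\times\mathbb R^4$, take $\theta^4=dx_4+x_4^2\,dx_1$ and $\theta^k=dx_k$ for $k\neq4$. Then $Y=T^3\times\{0\}$ is associative. For small $t$, any smooth deformation of $Y$ with velocity $e_4$ consists of the graphs of maps
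$$
te_4+t^2r+O(t^3)\colon T^3\to\mathbb R^4 .
$$
In the frame $e_1,\dots,e_7$, the tangent planes of these graphs are spanned by
$$
e_j+t^2(\partial_jr+\delta_{1j}e_4)+O(t^3),\qquad j=1,2,3.
$$
The cross product is constant in this frame, so the tilt calculation gives
$$
F=t^2\Big(\sum_je_j\times\partial_jr+e_5\Big)+O(t^3).
$$
Thus $Le_4=0$. But the coefficient of $t^2$ has mean value $e_5\ne0$ over $T^3$, whatever $r$ is. So no such deformation consists of associative submanifolds.

## References

[AS1] S. Akbulut and S. Salur, *Calibrated manifolds and gauge theory*, J. Reine Angew. Math. 625 (2008), 187–214. arXiv:math/0402368.

[AS2] S. Akbulut and S. Salur, *Deformations in $G_2$ manifolds*, Adv. Math. 217 (2008), 2130–2140. arXiv:math/0701790.

[DW] A. Doan and T. Walpuski, *On counting associative submanifolds and Seiberg–Witten monopoles*, arXiv:1712.08383.

[DPW] S. Dwivedi, D. Platt and T. Walpuski, *Associative submanifolds in Joyce's generalised Kummer constructions*, arXiv:2202.00522.

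[G] D. Gayet, *Smooth moduli spaces of associative submanifolds*, Q. J. Math. 65 (2014), 1213–1240. arXiv:1011.1744.

[GW] D. Gayet and F. Witt, *Deformations of associative submanifolds with boundary*, arXiv:0802.1283.

[GIP] J. Gutowski, S. Ivanov and G. Papadopoulos, *Deformations of generalized calibrations and compact non-Kähler manifolds with vanishing first Chern class*, arXiv:math/0205012.

[HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.

[Ka] K. Kawai, *Second order deformations of associative submanifolds in nearly parallel $G_2$-manifolds*, arXiv:1610.07864.

[Ko] A. Kovalev, *Deformations of calibrated submanifolds with boundary*, arXiv:1910.00978.

[LV] H. V. Lê and J. Vanžura, *McLean's second variation formula revisited*, arXiv:1605.01267.

[M] R. C. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998), 705–747.
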